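\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sd}{\,\mathrm{d}}

\begin{document}

\title{Conditional Distributions of Mixed Moving Maxima Processes\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
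\maketitle

\begin{abstract}
We determine the conditional distribution of a mixed moving maxima process on
$\R^d$ given finitely many observations. Oesting and Schlather did this for
$d=1$ and finitely many smooth shape functions. For every dimension and every
law of the shape function, we show that the data determine a partition of the
sites, and that the conditional scenario distribution is a product of block
weights on the coarsenings of this partition. We obtain closed formulae in all
dimensions under a rank condition, which holds for every piecewise analytic
parametric family. On the line, the scenario probabilities are explicit for
every countable family of almost everywhere differentiable shapes. An example
shows that smoothness alone does not give a formula of this kind for the whole
conditional law. Finally, the scenario of the Smith process can be drawn in
linear time on the line, whereas in the plane it is NP-hard even to approximate
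a conditional median.
\end{abstract}

\section{Introduction} \label{sec-intro}

Prediction for max-stable processes goes back to \citet{DR89}. Explicit
conditional distributions are available for three kinds of models.
\citet{WS11} treated max-linear models. \citet{DER13} treated regular models,
whose exponent measures have Lebesgue densities. \citet{OS14} treated mixed
moving maxima (M3) processes on the real line with finitely many smooth shape
functions. None of these classes contains the planar model of \citet{Smith90}
observed at more than three sites.
\medskip

Let $(G,\mathcal G,\Prob_F)$ be a standard Borel probability space of
\emph{shape functions} $f:\R^d\to[0,\infty)$. We assume that $(f,t)\mapsto f(t)$
is measurable and that $\int_G\int_{\R^d} f(t)\sd t\,\Prob_F(\rd f)=1$. Let $\Pi$
be a Poisson point process on $S=\R^d\times(0,\infty)\times G$ with intensity
measure $\Lambda=\rd s\,u^{-2}\rd u\,\Prob_F(\rd f)$. The M3 process
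\[
 Z(t)=\max_{(s,u,f)\in\Pi}uf(t-s),\qquad t\in\R^d,
\]
is stationary and max-stable with standard Fr\'echet margins. We observe
$Z(\bt)=(Z(t_1),\dots,Z(t_n))$ at distinct sites and ask for the conditional law
of $\Pi$, which determines that of $Z$.

Grouping the sites according to the point of $\Pi$ that attains the maximum
gives a random partition $\Theta$, the \emph{scenario}. The general theory of
\citet{DE13} expresses $\Prob(\Theta=\tau\mid Z(\bt)=\bz)$ as an abstract
Radon--Nikodym derivative, and it appears in the same form in recent work such
as \citet{Bruck25}. For regular models this derivative is proportional to a
product of one weight per block of $\tau$. In general, however, different
scenarios give rise to measures that are neither equivalent nor mutually
singular. \citet[Thm.~3]{OS14} evaluate the derivative by conditioning on small
cubes and comparing rates of convergence. They assume that $d=1$, that $G$ is
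finite, that the shapes are continuously differentiable almost everywhere, and
that
\begin{equation}\label{eq:finite}
 \{t:\ f(t)=cf(t+t_0)>0\}\ \text{ is finite for all } f\in G,\ c>0,\ t_0\neq0 .
\end{equation}
Their formulae also require these intersections to be transversal, and their
algorithm has exponential running time in $n$.
\medskip

As an illustration, take a Gaussian shape on the line and three observations. A
point $(s,u)$ has two degrees of freedom. If one point generates all three
observations, then $Z(\bt)$ lies on a fixed surface in $\R^3$. Under each of the
other four scenarios, $Z(\bt)$ has a density. So data on the surface force the
three sites together, while for other data four densities have to be compared.

Theorem~\ref{thm:general} shows that this picture needs no assumption at all.
The data determine a partition into \emph{rigid classes}, the scenario is
obtained by merging classes, and its conditional law is a product of block
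weights, each of which is a limit of ratios of intensities. This holds for
every $d$ and every $\Prob_F$, and indeed for every max-stable vector.
Theorem~\ref{thm:explicit} gives the whole conditional law in closed form, in
any dimension and for uncountable parametric families, under a rank condition.
Theorem~\ref{thm:line} gives the scenario probabilities on the line without
finiteness of $G$, continuity of the derivatives, condition \eqref{eq:finite} or
transversality. Theorem~\ref{thm:hard} shows that no polynomial-time conditional
sampler exists for the planar Smith process unless $\mathrm{NP}=\mathrm{RP}$.
\medskip

Section~\ref{sec-partition} recalls the decomposition of $\Pi$, and
Section~\ref{sec-limits} proves the general product formula. The closed formulae
and their limitations are stated in Section~\ref{sec-explicit} and applied to
the Smith process in Section~\ref{sec-smith}. Running times are the subject of
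Section~\ref{sec-time}. After a discussion in Section~\ref{sec-discussion}, we
prove the results of Section~\ref{sec-explicit} in Section~\ref{sec-calc}.
Numbered results of \citet{OS14} are quoted from the arXiv version.

\section{Scenarios and the decomposition of $\Pi$} \label{sec-partition}

This section fixes the notation and collects what is known in general. Its
content is due to \citet{DE13}; see also \citet[Sects.~2 and 3]{OS14}. We
include the short proof because we do not assume continuous sample paths.
\medskip

For $x=(s,u,f)\in S$ put $\varphi_i(x)=uf(t_i-s)$, so that
\begin{equation}\label{eq:margin}
 \Lambda(\varphi_i>z)=1/z,\qquad z>0 .
\end{equation}
For $A\subset[n]=\{1,\dots,n\}$ we write $\varphi_A$ and $\bz_A$ for subvectors.
Inequalities between vectors are meant componentwise. Let $\nu$ be the law of
$Z(\bt)$, let $S_A=\{\varphi_A>0\}$, and for $\bz\in(0,\infty)^n$ set
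\[
 V(\bz)=\Lambda(\varphi_i>z_i\text{ for some }i),\qquad
 I_A(\bz)=\{x\in S:\ \varphi_A(x)=\bz_A,\ \varphi_{A^c}(x)<\bz_{A^c}\}.
\]
By \eqref{eq:margin}, each maximum $Z(t_i)$ is a.s.\ attained by exactly one
point. Hence the nonempty sets $A$ for which $\Pi$ meets $I_A(Z(\bt))$ form a
partition $\Theta$ of $[n]$, and each block $A\in\Theta$ is generated by a single
point $X_A$. The remaining points form $\Pi^-=\Pi\cap I_\emptyset(Z(\bt))$.

\begin{lemma}\label{lem:mecke}
For every partition $\tau$ of $[n]$ and every measurable $\chi\ge0$,
\begin{align*}
 &\E\big[\one_{\Theta=\tau}\,\chi\big((X_A)_{A\in\tau},\Pi^-\big)\big]\\
 &\qquad=\int_{\prod_{A\in\tau}S_A}e^{-V(\bz)}\,
 \E\chi\big(\bx,\Pi\cap I_\emptyset(\bz)\big)
 \prod_{A\in\tau}\one_{x_A\in I_A(\bz)}\,\Lambda(\rd x_A),
\end{align*}
where $\bx=(x_A)_{A\in\tau}$ and $\bz$ is defined by $\bz_A=\varphi_A(x_A)$,
$A\in\tau$.
\end{lemma}

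\begin{proof}
A tuple $\bx$ of distinct points of $\Pi$ realizes the scenario $\tau$ if and
only if $x_A\in I_A(\bz)$ for all $A\in\tau$ and all other points lie in
$I_\emptyset(\bz)$. Sum over tuples and apply the multivariate Mecke equation
\citep[Thm.~4.4]{LP17}. The complement of $I_\emptyset(\bz)$ has measure $V(\bz)$,
and the restrictions of $\Pi$ to $I_\emptyset(\bz)$ and to its complement are
independent.
\end{proof}

Let $\mu_A$ be the image of $\Lambda|_{S_A}$ under $\varphi_A$. It is a locally
finite measure on $(0,\infty)^A$. Let $P_A(\bz_A,\rd x)$ be a probability kernel
disintegrating $\Lambda|_{S_A}$ over $\mu_A$, and put
\[
 p_A(\bz)=P_A(\bz_A,\{\varphi_{A^c}<\bz_{A^c}\}),\qquad
 \rho_\tau=\bigotimes_{A\in\tau}\mu_A .
\]
We use the notation $\rho_\tau$ for partitions of subsets of $[n]$ as well. By
Lemma~\ref{lem:mecke},
\begin{equation}\label{eq:joint}
 \Prob(\Theta=\tau,\ Z(\bt)\in\rd\bz)
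 =e^{-V(\bz)}\prod_{A\in\tau}p_A(\bz)\;\rho_\tau(\rd\bz).
\end{equation}
Moreover, given $Z(\bt)=\bz$ and $\Theta=\tau$, the points $X_A$ and the process
$\Pi^-$ are independent, $X_A$ has law $P_A(\bz_A,\cdot)$ conditioned on
$I_A(\bz)$, and $\Pi^-$ is distributed as $\Pi\cap I_\emptyset(\bz)$. It remains to
compare the measures $\rho_\tau$ for different $\tau$ and to identify the
kernels.

\section{Blurred sets, rigid classes and the product formula} \label{sec-limits}

We now find a reference measure that depends on the data and with respect to
which all relevant scenarios have densities of product form. Until
Corollary~\ref{cor:classes}, the only property of the model that we use is
\eqref{eq:margin}. The result therefore applies to the Poisson representation of
any max-stable vector with standard Fr\'echet margins.
\medskip

For $z>0$ let $z^{(m)}$ be the largest multiple of $2^{-m}$ strictly below $z$,
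and let $Q_m(\bz_A)$ be the dyadic cube
$\prod_{i\in A}(z_i^{(m)},z_i^{(m)}+2^{-m}]$. Put
\[
 b_A^{(m)}(\bz)=\mu_A(Q_m(\bz_A)),\qquad
 I_A^{(m)}(\bz)=\big\{\varphi_A\in Q_m(\bz_A),\ \varphi_j\le z_j^{(m)}\text{ for }j\notin A\big\}.
\]
The sets $I_A^{(m)}(\bz)$ are the blurred intersection sets of \citet{OS14}. We
call a nonempty set $A$ \emph{rigid at $\bz$} if $b_A^{(m)}(\bz)>0$ for all $m$ and
\[
 \lim_{m\to\infty}\frac{\prod_{B\in\sigma}b_B^{(m)}(\bz)}{b_A^{(m)}(\bz)}=0
\]
for every partition $\sigma$ of $A$ into at least two blocks. This depends on
$\bz_A$ only, and singletons are always rigid.

\begin{theorem}\label{thm:general}
For $\nu$-a.e.\ $\bz$ the following holds.
\begin{enumerate}
\item The maximal rigid sets form a partition $\pi(\bz)$ of $[n]$. We call its
 blocks the \emph{rigid classes}.
\item For every nonempty union $A$ of rigid classes, the limit
 \[
  w_A(\bz)=\lim_{m\to\infty}
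  \frac{\Lambda\big(I_A^{(m)}(\bz)\big)}{\prod_{C\in\pi(\bz),\,C\subset A}b_C^{(m)}(\bz)}
 \]
 exists and is finite.
\item With $w_A(\bz)=0$ for all other $A$,
 \begin{equation}\label{eq:product}
  \Prob(\Theta=\tau\mid Z(\bt)=\bz)
  =\frac{\prod_{A\in\tau}w_A(\bz)}{\sum_\sigma\prod_{A\in\sigma}w_A(\bz)},
 \end{equation}
 where the sum runs over all partitions of $[n]$ and is positive.
\end{enumerate}
Furthermore, for each Borel set $B\subset S$, for almost every value
$(\bz,\tau)$ of $(Z(\bt),\Theta)$ and for $A\in\tau$,
\[
 \Prob(X_A\in B\mid Z(\bt)=\bz,\ \Theta=\tau)
 =\lim_{m\to\infty}\frac{\Lambda(I_A^{(m)}(\bz)\cap B)}{\Lambda(I_A^{(m)}(\bz))}.
\]
\end{theorem}

\begin{proof}
We use the dyadic differentiation theorem, a consequence of martingale
convergence. Let $\alpha,\beta$ be locally finite measures on $(0,\infty)^A$ with
Lebesgue decomposition $\alpha=\delta\beta+\alpha^s$. Then
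$\alpha(Q_m)/\beta(Q_m)\to\delta<\infty$ holds $\beta$-a.e., and
$\beta(Q_m)/\alpha(Q_m)\to0$ holds $\alpha^s$-a.e. In both cases the denominators
are a.e.\ positive.

Let $R_A\subset(0,\infty)^A$ be the Borel set on which $A$ is rigid. Let
$\eta_A=\sum_\sigma\rho_\sigma$, summed over the partitions of $A$ into at least
two blocks. Differentiating $\mu_A$ with respect to $\eta_A$ gives
\begin{equation}\label{eq:rigid}
 \eta_A(R_A)=0,\qquad \one_{R_A^c}\,\mu_A\ll\eta_A .
\end{equation}
For a partition $\pi$ of $[n]$, let $E_\pi$ be the set of $\bz$ at which the
maximal rigid sets are exactly the blocks of $\pi$. The sets $E_\pi$ are
disjoint. We write $\pi\preceq\tau$ if $\pi$ refines $\tau$.

\emph{Step 1. For $\rho_\tau$-a.e.\ $\bz$, every rigid set lies in a block of
$\tau$.} For $\emptyset\ne B'\subset B$, the projection of $\mu_B$ to the
coordinates in $B'$ is at most $\mu_{B'}$, because $S_B\subset S_{B'}$. Suppose
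that $A$ meets at least two blocks of $\tau$. The product of the measures $\mu_B$
over these blocks then has a projection to the coordinates in $A$ that is at
most $\eta_A$. By \eqref{eq:rigid} and Tonelli's theorem,
$\rho_\tau(\bz_A\in R_A)=0$.

\emph{Step 2. We have}
\begin{equation}\label{eq:dom}
 \rho_\tau\ll\sum_{\pi\preceq\tau}\one_{E_\pi}\,\rho_\pi .
\end{equation}
We use induction along $\preceq$. By Step~1, the part of $\rho_\tau$ on which all
blocks of $\tau$ are rigid is concentrated on $E_\tau$. By \eqref{eq:rigid}, the
part on which a given block $A$ is not rigid is absolutely continuous with
respect to $\eta_A\otimes\rho_{\tau\setminus\{A\}}$. This is a sum of measures
$\rho_\sigma$ with $\sigma$ strictly finer than $\tau$, to which the induction
hypothesis applies.

Together with \eqref{eq:joint}, this proves the first assertion and shows that
$\pi(Z(\bt))\preceq\Theta$ a.s. Since the sets $E_\pi$ are disjoint, it also
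shows that $\one_{E_\pi}\rho_\tau\ll\rho_\pi$ for all $\tau$, and hence
$\one_{E_\pi}\nu\ll\rho_\pi$.

\emph{Step 3. Densities.} Fix $\pi$. For a union $A$ of blocks of $\pi$, let
$\pi_A$ be the set of these blocks and write
$\mu_A=\delta_A\rho_{\pi_A}+\mu_A^s$ for the Lebesgue decomposition. Let
$\tau\succeq\pi$ and expand the product $\rho_\tau=\bigotimes_{A\in\tau}\mu_A$.
Every term with a factor $\mu_A^s$ is singular with respect to $\rho_\pi$, so it
vanishes on $E_\pi$ by Step~2. Thus, on $E_\pi$,
\[
 \Prob(\Theta=\tau,\ Z(\bt)\in\rd\bz)
 =e^{-V(\bz)}\prod_{A\in\tau}\delta_A(\bz_A)\,p_A(\bz)\;\rho_\pi(\rd\bz).
\]
The reference measure no longer depends on $\tau$. This proves
\eqref{eq:product} with $\delta_Ap_A$ in place of $w_A$.

\emph{Step 4. Limits.} For a rational vector $\bq\in(0,\infty)^{A^c}$,
differentiate the measure
$\Lambda(\varphi_A\in\rd\bz_A,\ \varphi_{A^c}<\bq)=p_A(\bz_A,\bq)\,\mu_A(\rd\bz_A)$
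with respect to $\rho_{\pi_A}$. For $\rho_{\pi_A}$-a.e.\ $\bz_A$ and all such
$\bq$, we get
\[
 \frac{\Lambda(\varphi_A\in Q_m(\bz_A),\ \varphi_{A^c}<\bq)}{\prod_{C\in\pi_A}b_C^{(m)}(\bz)}
 \longrightarrow\delta_A(\bz_A)\,p_A(\bz_A,\bq).
\]
If $\bq<\bz_{A^c}<\bq'$ and $m$ is large, then $I_A^{(m)}(\bz)$ lies between the
sets in the numerator for $\bq$ and for $\bq'$. Hence the limit defining
$w_A(\bz)$ equals $\delta_A(\bz_A)p_A(\bz)$, provided that
$P_A(\bz_A,\{\varphi_j=z_j\})=0$ for all $j\notin A$. For fixed $\bz_A$ this
excludes countably many values of each $z_j$. By \eqref{eq:margin}, the excluded
set is $\rho_\pi$-null, and so its intersection with $E_\pi$ is $\nu$-null.

The same argument with $\Lambda(\cdot\cap B)$ in the numerator gives the limit
$\delta_A(\bz_A)P_A(\bz_A,B\cap\{\varphi_{A^c}<\bz_{A^c}\})$. Since $w_A>0$ a.s.\
for $A\in\Theta$, dividing by $w_A$ proves the last assertion.
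\end{proof}

\begin{remark}\label{rem:recursion}
Formula \eqref{eq:product} factorizes over the connected components of the
hypergraph $\{A: w_A(\bz)>0\}$. This extends the conditional independence found
by \citet{WS11} for max-linear models. It also makes the usual subset recursion
\[
 \Xi(U)=\sum_{A:\ \min U\in A\subset U}w_A\,\Xi(U\setminus A),\qquad \Xi(\emptyset)=1,
\]
available for every model. Given the weights, it computes the denominator and
draws $\Theta$ block by block in $\OO(3^n)$ arithmetic operations.
\end{remark}

For differentiable shapes, the dimension limits how many classes can merge.

\begin{corollary}\label{cor:classes}
If $G$ is countable and every $f\in G$ is differentiable a.e., then a.s.\ each
block of $\Theta$ consists of at most $d+1$ rigid classes.
\end{corollary}

\begin{proof}
Let $|B|=d+2$. For each $f$, the set on which $(s,u)\mapsto\varphi_B(s,u,f)$ is
differentiable is a countable union of sets on which this map is Lipschitz
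\citep[3.1.8]{Federer69}. So there is a Lebesgue null set $M\subset\R^B$ that
a.s.\ contains $\varphi_B(x)$ for all $x\in\Pi$. If $B$ lies in a block of
$\Theta$, then $Z(\bt)_B\in M$. If the elements of $B$ lie in different blocks of
$\pi$, then $\rho_\pi(\bz_B\in M)=0$ by the projection argument of Step~1. As
$\one_{E_\pi}\nu\ll\rho_\pi$, the claim follows.
\end{proof}

\section{Closed formulae for differentiable shape functions} \label{sec-explicit}

We next replace the limits by integrals over the sets $I_A(\bz)$. We do this
first in arbitrary dimension under a rank condition
(Theorem~\ref{thm:explicit}), and then on the line without it
(Theorem~\ref{thm:line}). Proposition~\ref{prop:counter} shows that the one case
left over by Theorem~\ref{thm:line} has no formula of this kind. The proofs are
given in Section~\ref{sec-calc}. Throughout, $\psi_i=\log\varphi_i$ and
$\by=\log\bz$.
\medskip

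Let $G$ be parametrized by a countable disjoint union of open subsets of
Euclidean spaces, on each of which $\Prob_F$ has a density. Single points are
allowed, so every countable $G$ qualifies. In the coordinates $(s,v,f)$ with
$v=\log u$, the space $S$ is then also such a union, and $\Lambda$ has a Lebesgue
density $\lambda$. For countable $G$ we have $\lambda=\Prob_F(\{f\})/u$. We
consider the following condition.

\begin{itemize}
\item[(R)] For each nonempty $A$, the set $S_A$ is, up to a $\Lambda$-null set,
a countable disjoint union of Borel sets $T$, on each of which $\psi_A$ agrees
with a $C^1$ map $\Psi$ of constant rank defined on an open set $O\subset\R^N$
containing $T$.
\end{itemize}

We call the sets $T$ \emph{pieces}. The rank and the dimension $N$ may vary from
piece to piece.

\begin{proposition}\label{prop:R}
Condition {\rm(R)} holds in each of the following cases.
\begin{enumerate}
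\item The map $(f,t)\mapsto f(t)$ is real analytic, jointly in the parameter and
 in $t$, on an open set whose complement is Lebesgue null.
\item $G$ is countable, every $f\in G$ is differentiable a.e., and for all $A$
 and a.e.\ $(s,u,f)\in S_A$ the vectors $(1,\nabla\log f(t_i-s))$, $i\in A$, have
 rank $\min\{|A|,d+1\}$.
\end{enumerate}
\end{proposition}

The first case needs no transversality and no condition on the sites. It covers
Gaussian, Student, exponential and conical kernels and indicators of ellipsoids,
also with range and anisotropy parameters drawn from a density. The second case
contains the transversal models of \citet{OS14}.

For $x$ in a piece, let $r_A(x)$ be the rank of $D\Psi(x)$ and $J_A(x)$ the
product of its nonzero singular values. With $\HH^k$ denoting Hausdorff measure,
define on the union of the pieces
\[
 \kappa_{A,k}(\bz,\rd x)=\one\{x\in I_A(\bz),\ r_A(x)=k\}\,
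 \frac{\lambda(x)}{J_A(x)}\,\HH^{N-k}(\rd x).
\]
Let $k_A(\bz)$ be the least $k$ for which this measure is nonzero. Denote the
corresponding measure by $\kappa_A(\bz,\cdot)$ and its total mass by $W_A(\bz)$.
If there is no such $k$, put $k_A(\bz)=\infty$ and $W_A(\bz)=0$. Finally, let
\[
 k_\tau(\bz)=\sum_{A\in\tau}k_A(\bz),\qquad k(\bz)=\min_\tau k_\tau(\bz),\qquad
 \Xi(\bz)=\sum_{\tau:\ k_\tau(\bz)=k(\bz)}\ \prod_{A\in\tau}W_A(\bz).
\]

\begin{theorem}\label{thm:explicit}
Assume {\rm(R)}. For $\nu$-a.e.\ $\bz$ we have $0<\Xi(\bz)<\infty$ and
\begin{equation}\label{eq:explicit}
 \Prob(\Theta=\tau\mid Z(\bt)=\bz)
 =\frac{\one\{k_\tau(\bz)=k(\bz)\}}{\Xi(\bz)}\prod_{A\in\tau}W_A(\bz).
\end{equation}
Given also $\Theta=\tau$, the points $X_A$ are independent with laws
$\kappa_A(\bz,\cdot)/W_A(\bz)$. The law of $\log Z(\bt)$ is
\[
 \sum_{k=1}^n\one\{k(\bz)=k\}\,e^{-V(\bz)}\,\Xi(\bz)\,\HH^k(\rd\by).
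\]
\end{theorem}

Exact conditional sampling thus follows the usual three steps. Draw $\Theta$
from \eqref{eq:explicit}, draw each $X_A$ from $\kappa_A/W_A$, and add an
independent copy of $\Pi\cap I_\emptyset(\bz)$.

\begin{remark}
The restriction to scenarios of least dimension generalizes the minimal hitting
scenarios of \citet{WS11} and the slowest rates of \citet{OS14}. The same
principle is used by \citet{Wu18} for mixtures of discrete and continuous laws.
Conditioning by means of the coarea formula is classical; see \citet{DHS13}.
\end{remark}

Now let $d=1$, let $G$ be countable with $\Prob_F(\{f\})>0$ for all $f$, and let
every $f\in G$ be differentiable a.e. Nothing else is assumed. We delete from
$S$ the null set of points $(s,u,f)$ for which $f$ is not differentiable at some
$t_i-s$. Where $\varphi_i(x)>0$, put
\[
 a_i(x)=f'(t_i-s)/f(t_i-s).
\]
We use three notions, all of which are determined by the data $\bz$.
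\begin{itemize}
\item Indices $i,j$ are \emph{tied} if some $x\in S$ satisfies
 $\varphi_i(x)=z_i$, $\varphi_j(x)=z_j$ and $a_i(x)=a_j(x)$. When this is an
 equivalence relation, its classes are the \emph{tie classes}.
\item A set $C$ is \emph{flat} if the points $x$ for which $\varphi_C(x)$ is a
 positive multiple of $\bz_C$ have positive $\Lambda$-measure. Singletons are flat.
\item A set $A$ is \emph{forced} if $I_A(\bz)\ne\emptyset$, and $A$ meets at
 least three tie classes or contains a tie class that is not flat.
\end{itemize}
For distinct flat tie classes $C,C'$, with $i=\min C$ and $j=\min C'$, let
\begin{align}
 \widetilde W_C(\bz)&=\sum_{f\in G}\Prob_F(\{f\})\int_{D_C^{(f)}}\frac{f(t_i-s)}{z_i}\sd s,
 \label{eq:monomer}\\
 \widetilde W_{C\cup C'}(\bz)&=\sum_{x=(s,u,f)\in I_{C\cup C'}(\bz)}
 \frac{\Prob_F(\{f\})}{u\,|a_i(x)-a_j(x)|},\label{eq:dimer}
\end{align}
where $D_C^{(f)}=\{s:\ (s,u,f)\in I_C(\bz)\text{ for some }u\}$.

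\begin{theorem}\label{thm:line}
Let $d=1$ and let $G$ be a countable set of a.e.\ differentiable functions. For
$\nu$-a.e.\ $\bz$, being tied is an equivalence relation, and the following holds
given $Z(\bt)=\bz$.
\begin{enumerate}
\item The maximal forced sets are blocks of $\Theta$. Every other block consists
 of one or two flat tie classes.
\item The weights \eqref{eq:monomer} and \eqref{eq:dimer} are finite. The
 probability of a scenario as in part~1 is proportional to the product of
 $\widetilde W_A(\bz)$ over its blocks that are not forced.
\item If a block $A$ contains indices $i,j$ that are not tied, then $X_A$ has
 the discrete law on $I_A(\bz)$ with masses proportional to
 $\Prob_F(\{f\})/(u|a_i-a_j|)$. If $A$ is a flat tie class, then the components
 $(s,f)$ of $X_A$ follow the measure integrated in \eqref{eq:monomer}, normalized.
\end{enumerate}
\end{theorem}

Thus the scenario on the line is always a random weighted matching, that is, a
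monomer--dimer configuration. For tie classes that are singletons, the weights
are the constants in Propositions~5 and~2 of \citet{OS14}, multiplied by
$\prod_{i\in A}z_i$. Part~3 leaves out one case, namely a block consisting of a
single tie class that is not flat. This case occurs, and there the limit in
Theorem~\ref{thm:general} cannot be replaced by an expression in derivatives.

\begin{proposition}\label{prop:counter}
There is a family of models on the line, each with three equally likely
piecewise $C^\infty$ shape functions satisfying \eqref{eq:finite}, with the
following properties for $\bt=(0,2)$.
\begin{enumerate}
\item In each model, with positive probability, $I_{\{1,2\}}(Z(\bt))$ consists of
 two points, and $a_1=a_2$ at both of them.
\item No single Borel function gives the conditional probabilities of these two
 points for almost every such $\bz$ in every model of the family, if its
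 arguments are $\bz$, the coordinates $(s,u)$ of the two points, and the values
 and all derivatives of their shapes at $t_1-s$ and $t_2-s$.
\end{enumerate}
\end{proposition}

In particular, (R) cannot be replaced by piecewise smoothness in
Theorem~\ref{thm:explicit}. Part~1 also shows that the transversality needed by
\citet{OS14} does not follow from \eqref{eq:finite}, contrary to their
Remark~2(i).

\section{Application to the Smith process} \label{sec-smith}

Let the only shape be the standard Gaussian density $\gamma$ on $\R^d$. Other
covariance matrices reduce to this case by a linear change of the sites. Define
\[
 N_A(\bz)=\big\{s\in\R^d:\ \text{the minimum of }y_i+\tfrac12|t_i-s|^2\text{ over }i\in[n]
 \text{ is attained exactly on }A\big\}.
\]
These are the relatively open faces of a Laguerre diagram of the data. Laguerre
diagrams also describe the unconditional process \citep{DK18}. Let $\bar t_A$ be
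the mean of the sites $t_i$, $i\in A$, and let $d_A$ be the dimension of their
affine hull. Let $J_A>0$ be such that $J_A^2$ is $|A|$ times the product of the
nonzero eigenvalues of $\Sigma_A=\sum_{i\in A}(t_i-\bar t_A)(t_i-\bar t_A)^\top$.

\begin{corollary}\label{cor:smith}
For the Smith process on $\R^d$ and arbitrary sites, Theorem~\ref{thm:explicit}
holds with $k_A(\bz)=d_A+1$ if $N_A(\bz)\neq\emptyset$, with $k_A(\bz)=\infty$
otherwise, and with
\begin{equation}\label{eq:smith}
 W_A(\bz)=\frac1{J_A}\int_{N_A(\bz)}\frac{\gamma(t_i-s)}{z_i}\,\HH^{d-d_A}(\rd s)
 \qquad\text{for any }i\in A .
\end{equation}
The centre $s$ of $X_A$ has density proportional to the integrand, and
$u=z_i/\gamma(t_i-s)$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:explicit} treats each block separately, so the
coordinates on $S$ may depend on $A$. Replace $v$ by
$c=v+\log\gamma(s)+\langle s,\bar t_A\rangle$. This substitution has Jacobian one,
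so the density is still $1/u$. The map
$\psi_i=c+\langle s,t_i-\bar t_A\rangle-|t_i|^2/2$, $i\in A$, is affine, and its
Gram matrix is $\operatorname{diag}(|A|,\Sigma_A)$. This gives the rank $d_A+1$
and the Jacobian $J_A$. On $I_A(\bz)$ the coordinate $c$ is constant, $s$ ranges
over $N_A(\bz)$, and $1/u=\gamma(t_i-s)/z_i$. If $N_A(\bz)$ is nonempty, it is
relatively open in an affine space of dimension $d-d_A$, so $W_A(\bz)>0$.
\end{proof}

We call $\bz$ \emph{simplicial} if all sets $N_{\{i\}}(\bz)$ are nonempty and
$N_A(\bz)\ne\emptyset$ only for affinely independent sets of sites. Simplicial
data form an open set. On this set $k(\bz)=n$, the vector $Z(\bt)$ has a positive
continuous density, and
\begin{equation}\label{eq:simplicial}
 \Prob(\Theta=\tau\mid Z(\bt)=\bz)\ \propto\ \prod_{A\in\tau}W_A(\bz)
 \qquad\text{for all }\tau .
\end{equation}
The conditional law given by Corollary~\ref{cor:smith} is weakly continuous on
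this set, and it is this version that we use below.

\section{Running time on the line and in the plane} \label{sec-time}

The recursion in Remark~\ref{rem:recursion} takes exponential time. We show that
this can be avoided on the line, and that a polynomial bound is not to be
expected in the plane. On the line we count the cost of drawing the scenario
once the classes and weights of Theorem~\ref{thm:line} have been computed.

\begin{proposition}\label{prop:fast}
Consider the setting of Theorem~\ref{thm:line}.
\begin{enumerate}
\item If $G$ consists of $k$ positive, strictly log-concave functions, then
 $\Theta$ can be drawn exactly with $\OO(k2^kn)$ arithmetic operations.
\item For arbitrary $G$ and weights given as rational numbers, drawing $\Theta$
 within total variation distance $\varepsilon$ reduces, in time polynomial in
 the input length and $1/\varepsilon$, to approximately counting perfect
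 matchings in simple graphs.
\end{enumerate}
\end{proposition}

\begin{proof}
1. There are no ties between different indices, since $f'/f$ is strictly
decreasing. Fix a gap between consecutive sites. Suppose that $x\in I_A(\bz)$ and
$x'\in I_{A'}(\bz)$ have the same shape $f$, and that both $A$ and $A'$ have sites
on both sides of the gap. On each side, the ratio $uf(t-s)/(u'f(t-s'))$ is at
least $1$ at some site and at most $1$ at some site. If $s\ne s'$, the ratio is
strictly monotone in $t$, which is impossible. Hence $x=x'$. So at most $k$ pairs
of positive weight straddle any gap.

Now scan the sites outside the forced blocks from left to right, with the set of
straddling pairs in use as the state. There are at most $2^k$ states and at most
$k+1$ transitions from each. Forward summation and backward sampling give the
claim.

2. The reductions are standard. The blocks can be drawn one at a time, and each
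conditional probability is computed from monomer--dimer sums of subgraphs. So it
suffices to approximate such sums \citep[cf.][]{JVV86}. Add $l$ new vertices,
each joined to every class $C$ by an edge of weight $\widetilde W_C$. The weighted
number of perfect matchings is then $l!$ times the total weight of the
configurations with exactly $l$ monomers.

After clearing denominators, consider an edge of integer weight $w\ge1$. Take an
acyclic digraph of size $\OO(1+\log w)$ with exactly $w$ paths from one endpoint
of the edge to the other. Split each inner node into an entrance and an exit
joined by an edge, and let each arc become an edge from exit to entrance. The
resulting graph has $w$ perfect matchings. It has exactly one if both endpoints
are removed, and none if one endpoint is removed. So it can replace the weighted
edge.
\end{proof}

The recent preprints \citet{OpenAI26} and \citet{LM26} give a randomized
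algorithm that approximates the number of perfect matchings of any simple graph
within relative error $\varepsilon$, with failure probability $\delta$, in time
polynomial in the size of the graph, $1/\varepsilon$ and $\log(1/\delta)$.
Combined with part~2, this yields a polynomial-time approximate scenario sampler
for all models of Theorem~\ref{thm:line}. Nothing else in this paper depends on
these preprints.
\medskip

In the plane, blocks of three sites compete with one another. \citet{WS11}
already met a set covering problem in the max-linear case, but showed that it
almost surely decouples. For the Smith process the difficulty persists on an
open set of data.

\begin{theorem}\label{thm:hard}
Consider the Smith process on $\R^2$. Let sites $t_0,\dots,t_n\in\Z^2$ and a
rational vector $\by$ be given such that $\bz=e^{\by}$ is simplicial. Each of the
following problems is NP-hard under polynomial-time Turing reductions:
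\begin{enumerate}
\item to approximate a median of $Z(t_0)$ given $Z(\bt)=\bz$ within a factor $2$;
\item to approximate the density of $Z(\bt)$ at $\bz$ within a factor $2$.
\end{enumerate}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm samples
from the conditional law of $\log Z(t_0)$ within L\'evy distance $1/4$. All this
remains true if the $|t_i|$ and $|y_i|$ are bounded by a polynomial in $n$ and
$\max_iy_i-\min_iy_i\le1$.
\end{theorem}

The same follows for all $d\ge2$, because the restriction of a Smith process to
a plane is a Smith process. The practical intractability of max-stable
likelihoods is well documented \citep{CHG16}, but we are not aware of an earlier
hardness proof.

We reduce from \emph{planar three-dimensional matching}. An instance consists of
elements in three colours and of triples with one element of each colour. The
incidence graph is planar, and each element lies in at most three triples. A
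solution is a set of triples that partitions the elements. Deciding whether one
exists is NP-complete \citep{DF86}.

Let $\omega=e^{\mathrm i\pi/3}$ and let $\T=\Z+\Z\omega$ be the triangular lattice.
A \emph{unit triangle} is a set of three points of $\T$ at mutual distance one.
The next construction adapts the chains of diamonds known from triangle
partition problems \citep{GJ79,SW96}.

\begin{lemma}\label{lem:layout}
From an instance of planar three-dimensional matching one can construct in
polynomial time a finite set $P\subset\T$, of diameter polynomial in $|P|$, with
one marked unit triangle for each triple, such that the following holds. The
partitions of $P$ into unit triangles correspond to the solutions, and a marked
triangle is used exactly when its triple is.
\end{lemma}

\begin{proof}
The six vectors $e_k=\omega^k+\omega^{k+1}$, $k\in\Z/6\Z$, generate a sublattice
$\T'$ of index three. Identify its cosets with the colours. Every unit triangle
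has one corner of each colour. The directions from its centre to its corners are
either $e_0,e_2,e_4$ or $e_1,e_3,e_5$. These two kinds of triangle carry opposite
cyclic orders of the colours, and translations permute the colours cyclically.

Draw the incidence graph without crossings, with vertices and bends in $\T'$, as
follows. Each edge is a polygonal line in the directions $e_k$ with at least one
bend, and every bend is by $60^\circ$. The edges leave each vertex in directions
$e_k$ with $k$ of equal parity. At a triple, the parity is the one that matches
the cyclic order of its colours. To obtain such a drawing of polynomial size,
take an orthogonal grid drawing \citep{Valiant81}, map the grid affinely onto
$\T'$, magnify it, and reroute the edges near vertices and bends. Only finitely
many local patterns occur, so a constant magnification suffices.

Magnify once more by a large constant, so that all segments are long and
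disjoint segments are far apart. Move each element to a nearby lattice point of
its colour. Replace each triple by a nearby unit triangle whose corner in the
direction of each edge has the colour of that edge's element, and mark it. The
two ends of an edge are now in the same coset of $\T'$. After the lengths of two
consecutive segments have been changed by a bounded amount, the edge becomes a
path of steps $e_k$ from the element to the corner. We call this path a
\emph{wire} and its vertices \emph{joints}. The \emph{waist} of a step from $p$ to
$p+e_k$ is $\{p+\omega^k,p+\omega^{k+1}\}$. Let $P$ consist of all elements, joints
and waists.

At one end, at least, of every step the wire continues in a straight line. By
symmetry, let the step go from $0$ to $e_0$ and continue straight at $e_0$. The
neighbours in $P$ of the waist point $1$ are among $0,\omega,e_0,\omega^5$. Those
of $\omega$ are among $0,1,e_0,\omega^2$. Thus every unit triangle in $P$ that
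meets the waist is $\{1,\omega,e_0\}$ or contains $0$. In a partition into unit
triangles, each waist is therefore covered by one triangle, together with one of
its two joints. The only unit triangles without waist points are the marked
ones.

Consequently, the waists of a wire take all its inner joints and exactly one of
its two ends, and each choice of end is realized in exactly one way. If a marked
triangle is used, its three wires take their elements. Otherwise they take its
corners. Each element has to be taken exactly once, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $P$ from Lemma~\ref{lem:layout}, translated so that $0\in P$, and let
$n=|P|$. Let $D=Kn$, where $K$ is a large absolute integer constant. The sites
$t_1,\dots,t_n$ are the points of $DP$ rounded to $\Z^2$. We consider any
simplicial data with
\[
 D^2/2\le y_i\le D^2/2+1,\qquad i\in[n].
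\]
Such data can be constructed in polynomial time. Indeed, we always have
$t_i\in N_{\{i\}}(\bz)$. An affinely dependent set $A$ of sites has a nontrivial
integer relation $\sum\alpha_i=0$, $\sum\alpha_it_i=0$ with at most four terms and
$|\alpha_i|\le M$, where $M$ is an integer polynomial in $n$. If
$N_A(\bz)\ne\emptyset$, then $\sum\alpha_i(y_i+|t_i|^2/2)=0$. The choice
$y_i=D^2/2+(10M)^{-i}$ excludes this, since $0<|\sum\alpha_i(10M)^{-i}|<1/2$.

\emph{Weights.} All $\OO$-constants below are absolute. Only sets with $|A|\le3$
have positive weight. For these, $J_A$ is $1$, the length of the segment, or
twice the area of the triangle, so $J_A\ge1$. Put
\[
 \sigma_A^2=\frac1{|A|}\sum_{i\in A}|t_i-\bar t_A|^2
 =\frac1{|A|^2}\sum_{i,j\in A,\ i<j}|t_i-t_j|^2 .
\]
The integrand in \eqref{eq:smith} is the same for all $i\in A$, so it equals its
geometric mean over $A$. This mean is at most
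$e^{-D^2/2-\sigma_A^2/2}\gamma(s-\bar t_A)$. The integral of $\gamma$ over any affine
subspace is at most one, and hence
\[
 W_A(\bz)\le\exp(-D^2/2-\sigma_A^2/2).
\]
Up to $\OO(D)$, we have $\sigma_A^2\ge D^2/4$ for pairs, $\sigma_A^2=D^2/3$ for unit
triangles, and $\sigma_A^2\ge5D^2/9$ for all other triples. It follows that
\begin{equation}\label{eq:bad}
 \log W_A(\bz)\le-\tfrac29|A|D^2-\tfrac19D^2+\OO(D)
 \qquad\text{unless $A$ is a unit triangle.}
\end{equation}

Now let $A$ be a unit triangle, and let $o_A$ be its centre in $DP$ before
rounding. At $s=o_A$, the three numbers $y_i+|t_i-s|^2/2$, $i\in A$, equal
$\frac23D^2+\OO(D)$. Their differences are affine in $s$, and the gradients are
the sides of the triangle. So they coincide at a point $s=o_A+\OO(1)$. All other
sites are at distance at least $2D/\sqrt3-\OO(1)$ from $s$, so $N_A(\bz)=\{s\}$.
Since $J_A=\OO(D^2)$,
\begin{equation}\label{eq:good}
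 \log W_A(\bz)=-\tfrac29|A|D^2+\OO(D),
\end{equation}
and the point in $I_A(\bz)$ has $\log u=\frac23D^2+\OO(D)$.

By \eqref{eq:good}, each partition into unit triangles has weight
$\exp(-\frac29nD^2+\OO(nD))$. By \eqref{eq:bad} and \eqref{eq:good}, all other
partitions together have weight at most
\[
 n^n\exp\big(-\tfrac29nD^2-\tfrac19D^2+\OO(nD)\big).
\]
The density of $Z(\bt)$ is $e^{-V(\bz)}\Xi(\bz)/\prod_iz_i$, and $0\le V(\bz)\le1$.
For large $K$, an approximation within a factor $2$ therefore decides whether
the instance is solvable. This proves the hardness of the second problem.

\emph{Prediction.} Suppose that the instance is solvable. By
\eqref{eq:simplicial} and the bounds above, for large $K$ the scenario is a
partition into unit triangles with conditional probability at least $0.99$.
Choose a triple, let $A_0$ be its marked triangle, and let $t_0$ be $o_{A_0}$
rounded to $\Z^2$. If $A_0\in\Theta$, then
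\[
 \log Z(t_0)\ge\tfrac23D^2-\OO(D).
\]
The centres of distinct unit triangles are at least $D/\sqrt3$ apart. So the
point generating any other unit triangle contributes at most $\frac12D^2+\OO(D)$
to $\log Z(t_0)$. By \eqref{eq:margin}, the contribution of $\Pi^-$ exceeds
$\frac12D^2$ with probability at most $e^{-D^2/2}$.

Thus, if every solution contains the triple, then
$\log Z(t_0)>\frac7{12}D^2+1$ with probability at least $0.98$. If no solution
contains it, then $\log Z(t_0)<\frac7{12}D^2-1$ with probability at least $0.98$.
Compare the logarithm of an approximate median with $\frac7{12}D^2$. If it is
larger, some solution contains the triple. We then select the triple, and delete
its elements and all triples meeting it. Otherwise some solution avoids the
triple, and we delete it. In both cases we obtain a smaller instance that is
again planar and solvable.

Repeating this finds a solution whenever one exists. As the output can be
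checked, the first problem is NP-hard. With an approximate sampler, each
comparison can be made by a majority vote over polynomially many samples. This
would put planar three-dimensional matching in RP.
\end{proof}

\section{Summary and discussion} \label{sec-discussion}

The product form of the scenario distribution, known for regular and for
max-linear models, holds for all max-stable vectors once the rigid classes have
been formed. For M3 processes, condition (R) gives the conditional law and the
likelihood in closed form in every dimension. On the line, differentiability
almost everywhere of countably many shapes is enough for explicit scenario
probabilities.

Two natural strengthenings fail. Piecewise smoothness does not suffice for a
formula for the whole conditional law in terms of derivatives
(Proposition~\ref{prop:counter}). And the closed formulae do not lead to a
polynomial-time sampler in the plane unless $\mathrm{NP}=\mathrm{RP}$
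(Theorem~\ref{thm:hard}).

For models covered by neither Theorem~\ref{thm:explicit} nor
Theorem~\ref{thm:line}, we obtain the weights only as limits, without a rate of
convergence. Also, Theorem~\ref{thm:hard} is a worst-case statement. The hard
data have positive but very small probability, and we do not know whether the
planar Smith process can be sampled efficiently for typical data.

\section{Calculations for differentiable shape functions} \label{sec-calc}

It remains to prove the four results stated in Section~\ref{sec-explicit}.

\begin{proof}[Proof of Proposition~\ref{prop:R}]
1. Up to a null set, $S_A$ is an open set on which $\psi_A$ is real analytic. On
each connected component, choose a minor of $D\psi_A$ of largest order among
those that do not vanish identically. Its zero set is closed and null, and the
rank is constant on the complement. These complements are the pieces.

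2. An a.e.\ differentiable function agrees with a $C^1$ function outside a set
of arbitrarily small measure \citep[3.1.16]{Federer69}, and the gradients agree
a.e.\ on the set where the functions do. So $S_A$ is, up to a null set, a
countable disjoint union of Borel sets on which $\psi_A$ and $D\psi_A$ agree with a
$C^1$ map $\Psi$ and its derivative. On such a set the rank of $D\Psi$ is
$\min\{|A|,d+1\}$. This is the largest possible value, so the rank is the same on
an open neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Pieces of rank zero are $\Lambda$-null by \eqref{eq:margin}, and they carry no
mass under $\kappa_{A,0}$, so we discard them. Subdividing pieces does not change
$\kappa_{A,k}$. By the constant rank theorem we may therefore assume, for each
piece $T$ of rank $k$, that $\Psi$ is a submersion onto a $k$-dimensional embedded
$C^1$ submanifold $M_T\subset\R^A$. The coarea formula \citep[3.2.22]{Federer69}
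gives, for measurable $\chi\ge0$,
\begin{equation}\label{eq:coarea}
 \int_T\chi\sd\Lambda=\int_{M_T}\int_{T\cap\{\psi_A=\by_A\}}
 \chi(x)\,\frac{\lambda(x)}{J_A(x)}\,\HH^{N-k}(\rd x)\,\HH^k(\rd\by_A).
\end{equation}

Fix $\tau$, and for each $A\in\tau$ fix a piece $T_A$ of rank $l_A$. Let
$l=\sum_Al_A$. The product of the measures $\HH^{l_A}|_{M_{T_A}}$ is the
restriction of $\HH^l$ to $\prod_AM_{T_A}$, since both are the Riemannian volume
of this manifold. Insert \eqref{eq:coarea} into Lemma~\ref{lem:mecke} for each
block and sum over the pieces. We obtain
\begin{align}
 &\Prob\big(\Theta=\tau,\ \log Z(\bt)\in\rd\by,\ r_A(X_A)=l_A\text{ and }X_A\in\rd x_A
   \text{ for }A\in\tau\big)\notag\\
 &\qquad=e^{-V(\bz)}\prod_{A\in\tau}\kappa_{A,l_A}(\bz,\rd x_A)\;\HH^l(\rd\by).
 \label{eq:strata}
\end{align}
Hence the law of $\log Z(\bt)$ is $\sum_{l=1}^n g_l\,\HH^l$, where
\[
 g_l(\by)=e^{-V(\bz)}\sum_\tau\ \sum_{(l_A):\ \sum_A l_A=l}\ \prod_{A\in\tau}\kappa_{A,l_A}(\bz,S),
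\]
with the convention $0\cdot\infty=0$. By definition, $k(\bz)$ is the least $l$
with $g_l(\by)>0$.

The set $\{g_k>0\}$ lies in a countable union of $k$-dimensional $C^1$
submanifolds, so it is $\HH^l$-null for $l>k$. Also, $\int g_l\sd\HH^l\le1$.
Therefore $g_l\HH^l$ is concentrated on the set where $k(\bz)=l$ and
$0<g_l<\infty$. These sets are disjoint for different $l$. So on $\{k(\bz)=l\}$,
only the terms \eqref{eq:strata} with $\sum_Al_A=l$ carry mass.

A nonzero term of this kind has $l_A\ge k_A(\bz)$ for all $A$, while
$\sum_Ak_A(\bz)\ge l$. Hence $l_A=k_A(\bz)$ for all $A$, and $k_\tau(\bz)=k(\bz)$.
Thus $g_l=e^{-V}\Xi$ on $\{k(\bz)=l\}$, and dividing \eqref{eq:strata} by $g_l$
gives all assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
For fixed $f$, the difference $\psi_i-\psi_j$ is a function of $s$ alone, with
derivative $a_j-a_i$. Its domain is a countable union of Borel sets on which it is
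Lipschitz, so the area formula applies \citep[3.1.8 and 3.2.5]{Federer69}. This
has two consequences. First, the function maps null sets, and the set
$\{a_i=a_j\}$, to null sets. Second, for measurable $\chi\ge0$,
\begin{equation}\label{eq:area}
 \int_{S_{\{i,j\}}\cap\{a_i\ne a_j\}}\chi\sd\Lambda
 =\int_{\R^2}\ \sum_{\substack{x:\ a_i(x)\ne a_j(x)\\ \psi_i(x)=y_i,\ \psi_j(x)=y_j}}
 \frac{\chi(x)\,\Prob_F(\{f\})}{u\,|a_i(x)-a_j(x)|}\sd y_i\sd y_j .
\end{equation}
The sets below that are defined by existence of a point are analytic, hence
universally measurable. By Lemma~\ref{lem:mecke}, the law of $(X_A)_{A\in\tau}$ on
$\{\Theta=\tau\}$ is absolutely continuous with respect to the product of the
measures $\Lambda|_{S_A}$. So exceptional events can be excluded under this
product measure. Note that the coordinate $v$ of $x_A$ shifts $\by_A$ and leaves
the other coordinates of $\by$ unchanged.

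\emph{Step 1. Almost surely, $i$ and $j$ are tied if and only if they lie in one
block $A$ and $a_i(X_A)=a_j(X_A)$.} Sufficiency holds by definition. Distinct
indices $i,j$ are tied exactly when $y_i-y_j$ is a critical value of
$\psi_i-\psi_j$, and the critical values form a fixed null set. If $i,j$ lie in
different blocks, or in one block $A$ with $a_i(X_A)\ne a_j(X_A)$, then the law of
$(y_i,y_j)$ is absolutely continuous. In the first case this follows from the
shifts, and in the second from \eqref{eq:area}. This proves necessity.

Thus being tied is an equivalence relation, and blocks are unions of tie
classes. The sum in \eqref{eq:area} with $\chi=1$ is finite for Lebesgue-a.e.\
$(y_i,y_j)$, by \eqref{eq:margin}. By the absolute continuity just shown,
\eqref{eq:dimer} is a.s.\ finite. The weight \eqref{eq:monomer} is at most $1/z_i$.

\emph{Step 2. Almost surely, every forced set $A$ lies in one block.} Suppose
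first that $A$ meets at least three tie classes, and let $i,j,k\in A$ be pairwise
not tied. As $I_A(\bz)\ne\emptyset$, the vector $(y_i,y_j,y_k)$ lies in the image
of $(\psi_i,\psi_j,\psi_k)$. This image is a countable union of Lipschitz images
of planar sets, so it is null in $\R^3$. On the event that $i,j,k$ are pairwise
not tied and not all in one block, the law of this vector is absolutely
continuous, again by the shifts and \eqref{eq:area}. So all such triples lie in
one block. With Step~1, the same holds for $A$.

Suppose next that $A$ contains a tie class $C$ that is not flat. Let $i\in C$ and
$j\in A\setminus C$. For each $f$, the centres $s$ of the points with
$\varphi_C=\bz_C$ form a null set. The finite values of
$\psi_j=y_i+(\psi_j-\psi_i)$ at these points therefore form a null set, which
depends on $\bz_C$ only. It contains $y_j$, because $I_A(\bz)\ne\emptyset$. If $j$ is
not in the block containing $C$, this has probability zero, as we see by
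shifting the block of $j$.

A block that meets three tie classes or contains a tie class that is not flat is
itself forced, since $X_A\in I_A(\bz)$. By Step~2, these blocks are exactly the
maximal forced sets. This proves part~1.

\emph{Step 3. Weights.} For a set $C$, the vectors $\by_C$ at which $C$ is flat
form a union $L_C$ of lines with direction $(1,\dots,1)$. There are countably many
such lines because $\Lambda$ is $\sigma$-finite. Let $\ell_C$ be the measure on
$L_C$ that equals $\rd y_i$, $i=\min C$, on each line.

Fix the maximal forced sets $B_1,\dots,B_r$ and the remaining tie classes
$C_1,\dots,C_q$, and let $E$ be the set of data that lead to this configuration.
Let $\tau$ be a scenario as in part~1. On $\{\Theta=\tau,\ Z(\bt)\in E\}$, the point
of a block $C$ a.s.\ lies in $\{\psi_C\in L_C\}$. The point of a block $C\cup C'$
a.s.\ lies in $\{\psi_C\in L_C,\ \psi_{C'}\in L_{C'},\ a_i\ne a_j\}$, where $i=\min C$
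and $j=\min C'$. We may therefore restrict the integrals in
Lemma~\ref{lem:mecke} to these sets.

Split the integrals according to the lines. For a block $C$, substitute
$y_i=v+\log f(t_i-s)$, which turns $e^{-v}\sd v\sd s$ into
$z_i^{-1}f(t_i-s)\sd y_i\sd s$. For a block $C\cup C'$, apply \eqref{eq:area}. On
$E$, every point of $I_{C\cup C'}(\bz)$ has $a_i\ne a_j$, since $i$ and $j$ are not
tied. We find that, on $E$, the measure $\Prob(\Theta=\tau,\ Z(\bt)\in\rd\bz)$ equals
\[
 \prod_{A\in\tau\setminus\{B_1,\dots,B_r\}}\widetilde W_A(\bz)\ \cdot\
 e^{-V(\bz)}\prod_{k=1}^rp_{B_k}(\bz)\,\mu_{B_k}(\rd\bz_{B_k})
 \prod_{k=1}^q\ell_{C_k}(\rd\by_{C_k}).
\]
Only the first product depends on $\tau$, which proves part~2. Keeping the points
in this calculation proves part~3 for the blocks that are not forced.

Finally, let a forced block $A$ contain indices $i,j$ that are not tied. Up to
$\Lambda$-null sets, $\{a_i\ne a_j\}$ is the set on which $\psi_i-\psi_j$ is not a
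critical value. There, by \eqref{eq:area}, the conditional law of $\Lambda|_{S_A}$
given $(\psi_i,\psi_j)$ is discrete, with masses proportional to
$\Prob_F(\{f\})/(u|a_i-a_j|)$. Conditioning this discrete law further on $\psi_A$
and on $I_A(\bz)$ restricts it to $I_A(\bz)$. This completes part~3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $K\subset\R$ be closed, nowhere dense and $1$-periodic, with $0\in K$ and with
$K\cap(\frac12,1)$ of positive measure. On the $j$th gap of $K$ in $[0,1]$, place a
rescaled copy of the bump $\exp(-1/(\xi(1-\xi)))$ with height $\varepsilon_j>0$, and
extend periodically. If $\varepsilon_j\to0$ fast enough, the sum is a $C^\infty$
function $\beta\ge0$ with $|\beta'|\le\frac18$. It vanishes to infinite order on
$K$, and it takes each positive value only finitely often per period. The
function $g(\xi)=\int_0^\xi\beta$ is strictly increasing. For $\xi\in(0,1)$ define
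\[
 f_{a,b}(\xi)=\tfrac12e^{-\xi^2/2},\qquad
 f_{a,b}(\xi+2)=\tfrac12e^{-\xi^2/2-g(a\xi+b)},
\]
and let $f_{a,b}=0$ elsewhere. The model with parameter
$(a,b)\in(1,2)\times(0,\frac12)$ has the shapes $f_{1,0}$, $f_{a,b}$ and a multiple
of $e^{-\xi^2/2}\one_{(0,1)}(\xi)$. The multiple is chosen so that the mean
integral is one.

We check \eqref{eq:finite}. Each shape is strictly log-concave on each interval
of its support, because $a^2|\beta'|\le\frac12$. This settles the case that $t$ and
$t+t_0$ lie in the same interval. Otherwise the logarithm of the ratio has, up to
sign, the derivative $\delta+a\beta(a(\xi+\delta)+b)$ for a constant $\delta$. If
$\delta\ge0$, the ratio is strictly monotone. If $\delta<0$, this derivative has
finitely many zeros. In both cases each value is taken finitely often.

Put $\zeta=g^{-1}(\log(z_1/z_2))$. For $\zeta\in(\frac12,1)$, the set
$I_{\{1,2\}}(\bz)$ consists of a point with shape $f_{1,0}$ and centre $-\zeta$, and
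a point with shape $f_{a,b}$ and centre $-\zeta'$, where $\zeta'=(\zeta-b)/a$. In the
coordinates $(z_1,\zeta)$, the intensities of these two kinds of points are
\[
 \frac{e^{-\zeta^2/2}}{6z_1^2}\sd z_1\sd\zeta\qquad\text{and}\qquad
 \frac{e^{-(\zeta')^2/2}}{6az_1^2}\sd z_1\sd\zeta .
\]
By Lemma~\ref{lem:mecke}, the event $\zeta\in K\cap(\frac12,1)$ has positive
probability. On this event $a_1=a_2$ at both points, which proves part~1. By
Theorem~\ref{thm:line}, the scenario is then $\{\{1,2\}\}$. The conditional odds of
the second point against the first are
\[
 a^{-1}\exp\big((\zeta^2-(\zeta')^2)/2\big).
\]

All derivatives of $g$ vanish on $K$. Hence all the arguments allowed in part~2
are functions of $(z_1,\zeta,\zeta')$ that do not involve $(a,b)$. A function as in
part~2 would thus give a Borel function $H$ such that, for every $(a,b)$,
\[
 H\big(z_1,\zeta,(\zeta-b)/a\big)=a\qquad
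 \text{for a.e.\ }(z_1,\zeta)\in(0,\infty)\times\big(K\cap(\tfrac12,1)\big).
\]
By Fubini's theorem, this would hold for some fixed $(z_1,\zeta)$ and almost all
$(a,b)$. But $(a,b)\mapsto((\zeta-b)/a,\,a)$ is a diffeomorphism onto an open subset
of the plane, whereas the graph of $H(z_1,\zeta,\cdot)$ is a null set. This is a
contradiction.
\end{proof}

\end{document}
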